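# Sparse systems with a given number of solutions: a finite classification in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esterov and Gusev classified the tuples of lattice polytopes of mixed volume 1. We prove that, for every m, the irreducible spanning tuples of mixed volume m in all dimensions arise from finitely many tuples by two elementary substitutions. For m = 2 we give the explicit list in every dimension.

## 1. Results

Let Λ be a lattice of rank n, V = Λ⊗ℝ, and T = Hom(Λ,ℂ\*). Let A = (A_1,…,A_n) be lattice polytopes in V. Their normalized mixed volume MV(A) counts the solutions in T of a generic system with these Newton polytopes. Tuples are considered up to lattice isomorphism, reordering, and individual lattice translations. We usually assume 0 ∈ A_k, and write V(K) for the span of the A_k with k ∈ K.

A tuple with MV(A) > 0 is

- *irreducible* if dim V(K) > |K| for every nonempty proper K;
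- *spanning* if the lattice points of the A_k generate Λ;
- *maximal* if enlarging any A_k increases the mixed volume.

The classification of tuples of given mixed volume reduces to the irreducible spanning case, by the product formula and passage to a sublattice [E].

**Previous results.** Esterov and Gusev [EG1] proved that an irreducible tuple has mixed volume 1 exactly when its members can be translated into one unimodular simplex. They also announced a classification for mixed volume 2 and listed the answer for n ≤ 3. Mixed volume at most 4 was classified for n = 2 in [EG2], and for n = 3 by Averkov, Borger and Soprunov [ABS]. Esterov [E] proved finiteness of irreducible tuples for each fixed mixed volume *and fixed dimension*.

When all the polytopes coincide and are spanning, there are finitely many of each volume up to lattice pyramids, by Hofscheier, Katthän and Nill [HKN]. For mixed tuples, even mixed volume 2 is recorded as open for n ≥ 4 in [Z], and I know of no later solution.

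**Two substitutions.** Let B = (B_1,…,B_{n−1}) be a tuple in ℤ^{n−1}. A tuple A in ℤ^{n−1}×ℤ is an *extension* of B if one of the following holds.

**(P)** For some lattice polytope G, we have A_n ⊂ conv(G×{0} ∪ {(0,1)}), and each lattice point (a,t) ∈ A_k, k < n, satisfies

t ≥ 0 and a + tG ⊂ B_k.

**(M)** For some lattice vector v ≠ 0, integral covector η with η(v) = 0, and integers c_k, we have A_n ⊂ [0,v]×[0,1], and each lattice point (a,t) ∈ A_k, k < n, satisfies

0 ≤ t ≤ c_k − η(a) and a + (c_k − η(a))[0,v] ⊂ B_k.

The last equation defines the new variable as a polynomial in the old ones in case (P), and as a Möbius function of x^v in case (M). An extension always has MV(A) ≤ MV(B) (Lemma 2).

**Theorem 1.** For every m there is N(m) such that each irreducible spanning tuple of mixed volume m and dimension n > N(m) is an extension of an irreducible spanning tuple of mixed volume m.

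Consequently, there is a finite list of tuples, depending only on m, with the following property. An irreducible spanning tuple of any dimension has mixed volume at most m if and only if it is an iterated extension of a member of the list.

By [E], a generic irreducible spanning system is solvable by radicals exactly when it has at most four solutions. So all such solvable systems come from one finite list.

**Necklaces.** Choose r ≥ 1 and integers k_a, p_a ≥ 0 for a ∈ ℤ/r. Let (ε_a) be the basis of ℤ^r. For each a take

- k_a+2 variables and k_a equations of degree ε_a;
- p_a variables and p_a+1 equations of degree ε_a+ε_{a+1}.

Each equation contains all monomials of its degree. The Newton polytopes, translated into the lattice of Laurent monomials of degree zero, form a *necklace* of dimension Σ(k_a+p_a+1). If r ≥ 2 and all parameters vanish, this is the *cycle of squares* [0,e_a]+[0,e_{a+1}] in ℤ^r.

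**Theorem 2.** The maximal irreducible tuples of mixed volume 2 are exactly the necklaces and the tuples (S,…,S), where S is a simplex of volume 2 whose only lattice points are its vertices. An irreducible tuple has mixed volume 2 if and only if it is contained in one of these and its members cannot be translated into one unimodular simplex.

There are 3, 7, 12, 22 maximal tuples for n = 2, 3, 4, 5. The first two numbers agree with [EG1, ABS]. For m ≥ 3, I do not compute the list in Theorem 1 or optimize N(m).

## 2. Tools

Write h_P for the support function of P and P^u for the face where u is maximal. Besides the theorem of [EG1] and textbook facts about surfaces, we use the following.

**(F1) Minkowski and Rado.** MV(A) > 0 if and only if dim V(K) ≥ |K| for all K. The same condition on a family of subspaces is equivalent to independence of generic vectors chosen one from each.

**(F2) Bernstein [B].** A system supported on A has at most MV(A) isolated solutions in T. If no face system with u ≠ 0 has a solution in T, there are exactly MV(A), with multiplicity.

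**(F3) Khovanskii [K1, K2].** Take fewer than n supports with dim V(K) > |K| for every nonempty K. Their generic complete intersection is irreducible. Its closure in a smooth projective toric variety compatible with the polytopes is smooth and transverse to the orbits. For curves, formula (1) below holds.

Monodromy permutes transitively the components of the intersection with any one orbit, because their total space is a vector bundle over that orbit.

**(F4) Alexandrov–Fenchel [S, §§7.3–7.4].** Fix n−2 polytopes 𝒫 and put P·Q = MV(P,Q,𝒫). Then (P·Q)² ≥ (P·P)(Q·Q). If P·P = P·Q = Q·Q > 0, then P·Q′ = Q·Q′ for all Q′. In that case we call h_P − h_Q *null*.

**(F5) Shenfeld–van Handel [SvH, Theorem 2.13 and Lemma 2.11].** Consider the directions u for which the faces 𝒫^u contain independent segments. On these directions, a null function equals a linear function plus a finite sum of functions h_M − h_N. Here M and N are convex bodies with M·N = 0 and M·Q = N·Q for all Q. (For n = 2, null functions are linear by Minkowski's theorem.)

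**(F6) Mixed fiber polytopes [EK].** Let W be a rational subspace of dimension k+1, and let 𝒬 consist of n−k lattice polytopes. There is a lattice polytope Σ ⊂ W with MV_W(Σ,P_1,…,P_k) = MV(𝒬,P_1,…,P_k) for all P_j ⊂ W.

The use of (F4) and (F6) in this problem comes from [EG1]. The count of pairs of solutions in §5 is modelled on the standard proof of double transitivity of monodromy, as in [E].

## 3. Curves and reductions

A *curve tuple* F consists of n−1 lattice polytopes with dim V(K) > |K| for every nonempty K. Let C be the smooth compactification of its generic curve, and let g be its genus.

For a primitive covector u put μ(u) = MV(F_1^u,…,F_{n−1}^u). This is the number of punctures of C in direction u. Let U be the support of μ, and put

deg P = MV(P,F) = Σ_u μ(u)h_P(u).

For v ≠ 0, write deg v = deg[0,v] = ½Σ μ(u)|u(v)|. This is positive by (F1). Khovanskii's Euler characteristic formula reads

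2g − 2 = Σ_j deg F_j − Σ_u μ(u).  (1)

Introduce a *variable* y_u of *weight* μ(u) for each u ∈ U. Represent a lattice point a ∈ P by the monomial ∏ y_u^{h_P(u)−u(a)}. The monomials of P have weight deg P and no common factor. Taking ratios embeds Λ in the group of Laurent monomials. Two monomials are in the same *class* if their ratio lies in Λ.

The *hull* P̄ is the lattice polytope formed by all monomials in the class of those of P. It is the largest lattice polytope containing P with the same degree. Call P *closed* if P = P̄.

If A is irreducible, omitting A_i gives a curve tuple A_{−i}, with data μ_i and deg_i. Put d_{ij} = MV(A_j,A_{−i}). By (F1), irreducibility is equivalent to positivity of all d_{ij}. If MV(A) = m, then (F4) gives

d_{ij}d_{ji} ≤ m², hence 1 ≤ d_{ij} ≤ m².  (2)

**Lemma 1.** Replacing F_j by its hull does not change μ. Every irreducible tuple lies in a maximal one of the same mixed volume. In a maximal irreducible tuple, every A_k is closed for every A_{−i}.

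*Proof.* Apply (F4) with 𝒫 = F∖F_j. Since F̄_j·F_j = F_j·F_j > 0, we get F̄_j·F̄_j ≤ F_j·F_j. Monotonicity gives equality. So the degree function, and hence μ, is unchanged.

In any enlargement of A with the same mixed volume, the i-th polytope lies in the μ_i-hull of A_i. Thus maximal enlargements exist. The last assertion follows from the first. ∎

**Lemma 2.** If A is an extension of B, then MV(A) ≤ MV(B).

*Proof.* Enlarge A_n to the full pyramid or parallelogram and take a generic system in (x,y). In case (P), solve the last equation for y and substitute. In case (M), that equation is y = p/q, with p and q supported on [0,v]. Substitute, change coordinates by x^a = x̃^a q^{−η(a)}, and multiply equation k by q^{c_k}. This change is birational because η(v) = 0.

In both cases the solutions become distinct isolated solutions of a system supported on B. Apply (F2). ∎

A *cone variable* of F is a variable that is itself a monomial of some F_j. A *link* is a member of F whose monomials are {y_0,y_1}·{z_0,z_1} for four distinct variables.

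**Lemma 3.** Let A be maximal, irreducible and spanning. If some A_{−i} has a cone variable or a link, then A is an extension of an irreducible spanning tuple of the same mixed volume. It has type (P) or (M), respectively.

*Proof.* Let A_j be the polytope concerned.

For a cone variable, use its exponent t as the last coordinate. The other monomials of A_j have the same weight as this variable, so they do not contain it. Thus A_j = conv(G×{0} ∪ {e}), with e = (0,1) and 0 ∈ G.

By closedness, (a,t) ∈ A_k implies (a+tG)×{0} ⊂ A_k. Hence A is a (P)-extension of the projection B of A_{−j} along e. Also MV(B) = deg_j e ≤ MV(A), so equality holds by Lemma 2.

For a link, put e = z_0/z_1 and v = y_0/y_1. Use the exponent t of z_0 as the last coordinate, with e = (0,1). The exponent of z_1 on A_k has the form c_k − η(a) − t, where η(v) = 0. By closedness, A_k contains the whole interval 0 ≤ t ≤ c_k − η(a) over each point a of its projection.

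Therefore each facet normal of Σ_{k≠j}A_k vanishes on e or on v. It follows that

deg_j(e−v) = deg_j e + deg_j v = MV(A).

Let B be the image of A_{−j} under (a,t) ↦ a+tv. Then A is an (M)-extension of B, and MV(B) = deg_j(e−v) = MV(A).

In both cases, Lemma 2 applied with one polytope repeated gives d_{kl}(B) ≥ d_{kl}(A) > 0. So B is irreducible. Since t is nonconstant on some A_k with k ≠ j, some B_k contains a translate of G or [0,v], respectively. So the lattice points of B generate the projection of Λ. ∎

### Critical subspaces

For a nonzero rational subspace W put I(W) = {k : F_k ⊂ W}. Then |I(W)| ≤ dim W − 1. Call W *critical* if equality holds. Rational lines and V are critical.

The dimension formula shows the following. If W and W′ are critical and W∩W′ ≠ 0, then W∩W′ and W+W′ are critical, and I(W+W′) = I(W)∪I(W′).

The polytopes in a critical W form a curve tuple in W. It has its own curve C_W, degree deg_W, and variables U_W. Put

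ρ(W) = |U_W| − dim W ≥ 1.

Call W *rich* if ρ(W) ≥ 2. Lines are not rich.

For critical W ⊂ W′, let [W′:W] be the degree of the projection C_{W′} → C_W. It is the mixed volume of the images in W′/W of the F_k with k ∈ I(W′)∖I(W). For P ⊂ W we have deg_{W′}P = [W′:W] deg_W P. For critical W and W′ with W∩W′ ≠ 0,

[W′ : W∩W′] divides [W+W′ : W],  (3)

since the second number is the mixed volume of the same polytopes in a finer lattice.

Each u ∈ U restricts on W either to zero or to λu′ with u′ ∈ U_W, where λ is the ramification index at the corresponding punctures. By monodromy, every puncture in direction u′ has a preimage in every direction above u′.

Call u′ *split* if there are several directions above it. Call it *stable* if there is only one, and λ = 1. If [V:W] = 1, all variables of W are stable and keep their weights.

A closed polytope in W is also closed for the curve tuple of W, since the two degree functions are proportional.

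**Lemma 4.** Fix j and put 𝒫 = F∖F_j. Modulo linear functions, the restrictions to U of null functions span a space of dimension at most Σ(ρ(W)−1). The sum is over the critical subspaces maximal subject to j ∉ I(W).

*Proof.* By (F1), (F5) applies to all u ∈ U. Also by (F1), the two bodies of each nontrivial pair M, N can be translated into one such W. They have equal degree.

The restriction of h_M − h_N to U is determined by its values on U_W, and these have weighted sum zero. Modulo linear functions, this leaves |U_W| − 1 − dim W dimensions. ∎

Finally, let A be irreducible and let W be critical for A_{−i}. Let A|W consist of the A_k with k ∈ I(W), together with the mixed fiber polytope Σ of the others. It has the same mixed volume as A.

The tuple A|W is irreducible [EG1, Lemma 4]. Indeed, replacing any of its members by a nonzero segment in W gives positive mixed volume, by (F1) and (F6).

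## 4. Mixed volume two

**Proposition 5.** Let A be irreducible, with n ≥ 2 and MV(A) = 2. Suppose that all μ_i coincide, all weights are 1, and g = 0. Then the hulls of the A_k form a cycle of squares.

*Proof.* By Lemma 1, assume all A_k are closed. They have degree 2. Call A_k a *square* if it is a translate of a sum of two independent lattice segments of degree 1. We use induction on n.

Let W ≠ V be critical for some A_{−i}, with dim W ≥ 2. There are two cases.

- If [V:W] = 2, its polytopes have deg_W = 1. Then (1) gives ρ(W) = 1.
- If [V:W] = 1, then A|W satisfies our hypotheses by (F6). Its hulls form a cycle of squares. In that cycle, degree is the ℓ¹-norm in the basis of sides. So each lattice vector of degree 1 in W is a side of a square A_k with k ∈ I(W).

*There are at least two squares.* Suppose that no polytope except possibly A_1 is a square. Then A_{−1} has no proper rich subspace. By Lemma 4, each h_{A_1} − h_{A_j} agrees on U with a rational vector v.

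Let ι be the index of Λ in Λ+ℤv. All u ∈ U are integral on this finer lattice, so passing to it multiplies both sums in (1) by ι. The new curve is irreducible and has 2g′−2 = −2ι. Hence ι = 1. By closedness, all A_j are translates of one polytope P.

This P has volume 2 and, by (1), has 2n facets, all of volume 1. So it is not a simplex. Choose n+2 affinely spanning vertices, and normalize their affine relation to have simplex volumes as coefficients. Each side has at least two terms, and its coefficient sum is the volume of their convex hull.

The relation is therefore a+b = c+d, and P is an iterated pyramid over a parallelogram. Since its facets are simplices, n = 2 and P is a unit square. Then both polytopes are squares, a contradiction.

*Each side v of a square A_i is a side of another square.* Let W be minimal among the critical subspaces of A_{−i} strictly containing ℝv. If W ≠ V, then [V:W] = 1 because deg v = 1, and the second case above applies.

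If W = V, the projection of A_{−i} along v is irreducible of mixed volume 1. By [EG1], the vertices of a second square project to vertices of a simplex. This forces one of its sides to be ±v.

Thus the r squares in A have at most r side directions. Irreducibility forces r = n, and forces the squares to form a single cycle on n independent sides. The mixed volume is twice the index of the lattice generated by the sides, so the sides are a basis. ∎

**Proof of Theorem 2.** *Necklaces are irreducible and maximal.* Choose a base variable x_a of each degree ε_a. Divide each other variable by x_a or x_ax_{a+1}, according to its degree. This gives a basis of Λ.

An equation at vertex a of the cycle contains segments in the k_a+1 basis directions of that vertex. An equation at an edge contains segments in the directions of that edge and of both its endpoints.

A nonempty proper set of equations sees more directions than it has members. This is clear if it uses every edge. Otherwise it touches more vertices than it uses edges, which gives the surplus. So the necklace is irreducible.

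By Hall's theorem, deleting any one equation and any one direction leaves a perfect matching. Given a variable y, choose the base variables different from y and delete the direction of y. The matched segments lie in the faces where y has exponent zero. Hence the normal of those faces lies in the support of every μ_i. So each A_i is μ_i-closed, and the necklace is maximal.

*Their mixed volume is 2.* Lowering a positive parameter by one gives a smaller necklace B, consisting of parallel faces of n−1 members of A. So MV(B) ≤ MV(A). Also A is a (P)-extension of B, so equality holds. We end at [0,2] or a cycle of squares, and both have mixed volume 2.

The tuples (S,…,S) are irreducible, closed and of mixed volume 2, so they are maximal too.

*There are no others.* Let A be maximal and irreducible with MV(A) = 2. If it is not spanning, it has mixed volume 1 in a sublattice of index 2. Then [EG1] gives A = (S,…,S), with S as stated.

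Assume A is spanning, and induct on n, starting with [0,2]. Suppose first that no A_{−i} has a cone variable. Then all d_{ij} ≥ 2, so they all equal 2 by (2), and all μ_i coincide by (F4).

Every variable occurs in a monomial of weight 2 and is not a cone variable, so its weight is 1. By Lemma 6 below, whose proof is independent of this section, C is birational to a conic. Proposition 5 now applies.

Otherwise, Lemma 3 and induction make A a (P)-extension of a necklace. By irreducibility, G is not a point and a translate of G fits in a member of that necklace. Represent the lattice points of G by monomials without common factor in the necklace variables. Their degree γ must then be some ε_a or ε_a+ε_{a+1}.

The condition a+tG ⊂ B_k says that a certain Laurent monomial x_{a,t} becomes a monomial when multiplied by the t-th power of any monomial of G. As those have no common factor, x_{a,t} is itself a monomial. Add a variable y and an equation, both of degree γ. The map (a,t) ↦ x_{a,t}y^t embeds A in the resulting necklace, and maximality gives equality.

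The last assertion of the theorem follows from Lemma 1 and [EG1]. ∎

For counting, the parameters can be read from the edge polytopes and the intersections of their spans. They are unique up to symmetries of the cycle, except that only p_1+p_2 matters when r = 2. A simplex S is determined by the number 2q of vertices whose half-sum, in homogeneous coordinates, is integral. Here 2 ≤ q ≤ (n+1)/2. This gives the numbers in §1.

## 5. Bounds from surfaces

From now on, *bounded* means bounded in terms of m alone.

Consider k equations with coefficient space ℬ. A support *separates* x and x′ if its monomial vectors at these points are not proportional. Vanishing at both points then imposes two linear conditions on its coefficients; otherwise it imposes one.

Fix a subgroup of Λ of rank r and a set J of indices. Consider triples (c,x,x′) such that x and x′ solve the system c, the subgroup is trivial on x/x′, and exactly the supports in J fail to separate. These triples have dimension at most

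dim ℬ + 2(n−k) + |J| − r.  (4)

**Lemma 6.** Let A be irreducible and spanning, with MV(A) ≤ m. Omit one or two equations. The omitted supports jointly map the generic zero set of the others birationally onto its image, and contract no curve in T. In particular, the curve of A_{−i} has genus at most (m−1)(m−2)/2.

*Proof.* Omit o ∈ {1,2} equations, and consider distinct points separated by no omitted support. Apply (4) to the subgroup generated by the omitted supports and those in J. Spanning ensures that some support separates the points. Irreducibility then gives r ≥ |J|+o+1.

For generic c, such pairs therefore have dimension at most o−1. Failure of birationality would give dimension at least o, and a contracted curve would give dimension at least 2. For o = 1, the image curve has degree at most m. ∎

For i ≠ j, let S be the generic surface obtained by omitting A_i and A_j. Compactify it as in (F3), using a fan compatible with all the polytopes. Let L_k be the divisor class on S defined by A_k. The curve C of A_{−i} belongs to |L_j|.

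**Lemma 7.** Under the hypotheses of Lemma 6, let H = L_i+L_j+L_k with k ≠ i. Call a curve E ⊂ S *contracted* if H·E = 0. The quotient of NS(S)⊗ℝ by the contracted curves has dimension at most a constant R = R(m).

*Proof.* We have L_j² ≥ 1 and H·L_j ≤ 3m². The Hodge index theorem gives H² ≤ 9m⁴. By Lemma 6 and generic projection, H defines a birational morphism φ from S to a surface X ⊂ ℙ³ of bounded degree.

Remove from X a hyperplane section and the zero set of a nonzero partial derivative of its equation. The remaining surface X° is smooth and affine, and b_2(X°) is bounded by the Milnor–Thom bound [M].

Over X°, the map φ is a sequence of point blow-ups. The complement of φ^{−1}(X°) has bounded H-degree, so it has boundedly many noncontracted components. Thus b_2(S) exceeds the number of contracted curves by a bounded amount. The contracted curves are independent, since their intersection matrix is negative definite. ∎

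**Lemma 8.** Let A be irreducible and spanning, with MV(A) ≤ m. Let W be critical for A_{−i}, with dim W ≥ 2.

(a) For j ∈ I(W), we have ρ(W) ≤ R + Σ(ρ(W′)−1). The sum is over the critical W′ ⊂ W maximal subject to j ∉ I(W′).

(b) Only boundedly many variables of W are unstable.

(c) If A_{−i} has no cone variable, then W has boundedly many cone variables, and dim W is bounded in terms of m and ρ(W).

*Proof.* (a) Replace A by A|W and pass to the lattice it spans. This does not change ρ, so we may assume W = V.

Apply Lemma 7 with k = j. By Lemma 6, each contracted curve is a component of a toric boundary divisor D_u∩S. By monodromy, all components of that divisor are then contracted. Hence μ_i(u) = L_j·D_u = 0.

Identify real toric divisors with piecewise linear functions h on the fan. Those whose restriction to S is numerically a combination of contracted curves form a subspace of codimension at most R. The coefficients of that combination are unique, hence invariant under monodromy.

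Subtracting from h a function vanishing on U therefore makes it numerically trivial on S. Such a function is null, as one sees by writing it as a difference of ample divisors. Restriction of piecewise linear functions to U is surjective, so Lemma 4 gives |U| ≤ R + n + Σ(ρ(W′)−1).

(b) We have [V:W] ≤ m² by (2), and the genus is bounded. Riemann–Hurwitz bounds the number of variables over which ramification occurs. It remains to count split variables.

Take a maximal chain of critical subspaces from W to V. Only boundedly many steps have degree greater than 1, and only these can split a variable. It suffices to treat one step. As in (a), we may assume that this step is W ⊂ V. Splitting does not depend on the lattice.

Choose j ∉ I(W)∪{i} and k ∈ I(W). There is a morphism S → C_W. No critical subspace lies strictly between W and V, so its general fiber is irreducible by (F3). Every curve contracted by H = L_i+L_j+L_k lies in a fiber, because L_k is the pullback of an ample class on C_W.

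For each split variable, take the fiber over one of its punctures. It has two distinct components meeting C, and neither is contracted. Select one of them. The selected and contracted curves together contain no whole fiber, so they are independent by Zariski's lemma. By Lemma 7, at most R variables split.

(c) A stable cone variable of W would give a cone variable of A_{−i}. So the number c of cone variables of W is bounded.

Put M = m². Let d_j be the degrees and w_u the weights in W; all are at most M. For 1 ≤ t ≤ M, a polytope of degree at most t involves only cone variables and variables of weight less than t. The number of these polytopes is at most the dimension of their span, hence at most the number of variables involved. Thus

#{j : d_j ≤ t} ≤ #{u : w_u < t} + c.

Summing over t and using (1) gives |I(W)| ≤ M(ρ(W)+1+c) + 2g(C_W) − 2. Finally, g(C_W) ≤ g is bounded. ∎

## 6. A degeneration

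For an irreducible subvariety E of a torus, let W_E be the span of the characters constant on E.

**Lemma 9.** Let F be a curve tuple of genus 0 for which V is the only rich subspace. Some system supported on F defines a curve Γ ⊂ T such that:

1. Γ has at least two irreducible components;
2. for each component E, the space W_E is zero or critical;
3. the intersection of the spaces W_E is zero.

*Proof.* Let 𝒞 ⊂ ℬ×T be the universal zero set. It is the product of T and an affine space, so its units are scalar multiples of characters.

Take a prime divisor of 𝒞 whose image in ℬ has codimension r ≥ 1. Let E be a component of a very general fiber, so dim E = r. Pairs of points on these components form a family of dimension dim ℬ + r. By (4),

r ≤ 2 + |I(W_E)| − dim W_E.

If W_E ≠ 0, then r = 1 and W_E is critical. If W_E = 0, the general pairs lie in the family of pairs separated by all supports. That family is irreducible of dimension dim ℬ + 2 and dominates ℬ, so again r = 1.

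Since ρ(V) ≥ 2, there are integers b_u with Σμ(u)b_u = 0 that are not the values of a linear function on U. Give the punctures in direction u multiplicity b_u. As g = 0, this divisor is principal over ℂ(ℬ). We obtain a rational function ψ on 𝒞 whose zeros and poles lie over divisors of ℬ.

If each prime divisor of ℬ had at most one prime divisor above it, a power of ψ would be a character times a function on ℬ. This contradicts the choice of the b_u. So some prime divisor Δ ⊂ ℬ has two prime divisors ℰ, ℰ′ above it. Let Γ be the fiber over a very general point of Δ. Properties 1 and 2 follow.

*The equation of Δ involves every coefficient.* Suppose it omits a coefficient of equation j. Solving for that coefficient identifies 𝒞 with 𝒮×𝔸. Here 𝒮 → ℬ_{−j} is the universal surface of the other equations, and 𝔸 is the space of the remaining coefficients of equation j.

If Δ dominated ℬ_{−j}, irreducibility of the generic surface would allow only one prime divisor dominating Δ. So Δ comes from ℬ_{−j}, and ℰ comes from 𝒮. Since the coordinate ring of 𝒮 is factorial, ℰ is the divisor of a function θ on 𝒮.

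On the generic compactified surface, the divisor of θ is supported on the boundary and is invariant under monodromy. It is therefore the restriction of a toric divisor, whose piecewise linear function is null. By Lemma 4, this function is linear on U.

Hence a power of θ on 𝒞 is a character times a function on ℬ. Its divisor then contains both ℰ and ℰ′ or neither, a contradiction.

Now fix a lattice vector v ≠ 0 and add the equation x^v = t. For each u ≠ 0, solvability of the u-face system imposes a nontrivial polynomial condition on t and the coefficients of F^u. This condition omits some coefficient of F, so it cannot hold identically on Δ×ℂ\*.

By (F2), x^v takes a general value t on Γ. It is therefore nonconstant on some component. There are only countably many v, so property 3 follows. ∎

## 7. Proof of Theorem 1

A tuple contained in an extension of B is itself an extension of B. By Lemmas 1 and 3, it suffices to bound n for maximal irreducible spanning tuples A of mixed volume m in which no A_{−i} has a cone variable or a link.

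Suppose n is unbounded. Below, *many* means a number tending to infinity with n.

### Step 1. Many disjoint rich subspaces

Work with A_{−n}. By Lemma 8(a,c), minimal rich subspaces have bounded dimension. Choose a maximal family W_1,…,W_s of them with pairwise disjoint index sets I_a = I(W_a). The index set of every rich subspace meets J = ∪I_a.

For J′ ⊂ J, let σ(J′) be the sum of ρ(W)−1 over the critical subspaces maximal subject to I(W)∩J′ = ∅. Distinct such subspaces intersect in zero. By Lemma 8(a), adding one index to J′ lowers σ by at most R.

Since σ(∅) = ρ(V)−1 and σ(J) = 0, we get ρ(V) ≤ 1+R|J|. Lemma 8(c) now shows that s tends to infinity.

### Step 2. Most of their curves have genus zero

The family of curves C_{W_a} has a rational total space. By Deligne's global invariant cycle theorem [D], the monodromy invariants of H¹(C_{W_a},ℚ) come from a smooth compactification of that space. So they vanish.

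Different W_a involve disjoint sets of coefficients. Deleting a proper subvariety from a smooth variety induces a surjection on fundamental groups, so their monodromies can be realized independently in the family of C.

It follows that the pullbacks of the spaces H¹(C_{W_a},ℚ) to C are independent: each term of a linear relation would be invariant. Thus Σg(C_{W_a}) ≤ g. Discard the boundedly many W_a of positive genus. For each remaining one, fix a curve Γ_a from Lemma 9.

### Step 3. Patterns of components

Linear algebra in this step and the next is over ℂ. For a component E of Γ_a, its logarithmic tangent vectors span W_E^⊥ ⊂ W_a\*. Indeed, a logarithmic form vanishing on E has zero residues, and so is a combination of the forms of characters constant on E.

Identify τ ∈ W_a\* with an exterior product of degree |I_a| representing ker τ, using a volume form on W_a. A *pattern* chooses a component E_a for each a in some subset of the blocks W_a. It is *active* if

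(∧_a τ_a) ∧ (∧_k ξ_k) ≠ 0.

Here τ_a is generic in W_{E_a}^⊥, the index k runs outside the chosen blocks, and ξ_k is generic in V({k}). A pattern is *full* if it chooses in every block.

*At most m full patterns are active.* For an active one, translate general points of the E_a to the identity. Choose the remaining equations to vanish there with logarithmic differentials ξ_k. This gives a transverse intersection point, which lies over only the chosen component of each Γ_a.

Such a point persists for generic translations and coefficients. Different patterns give different isolated solutions of one system supported on A. Apply (F2).

*Every pattern with a single component E is active.* Since MV(A) > 0, the ξ_k with k ∉ I_a are independent, and their span meets W_a in a line. We must show that this line is not in W_E.

If W_E ≠ 0, it is critical and properly contained in W_a. For K disjoint from I_a, irreducibility applied to K∪I(W_E) gives dim(W_E+V(K)) ≥ dim W_E + |K|. By (F1), the ξ_k are independent modulo W_E, as required.

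*A pattern is active exactly when it extends to an active full pattern.* For each block, the spaces W_E^⊥ span W_a\* by Lemma 9. So do the possible products ∧_{k∈I_a}ξ_k, by (F1). The claim follows by multilinearity.

Each block therefore partitions the active full patterns into at least two nonempty parts, one for each component. Many blocks give the same partition. Keep only these, and again call their number s. After labelling components consistently, a full pattern is active exactly when all its labels agree.

### Step 4. A chain

Let P_a be W_E for the component of Γ_a with label 1. Let Q_a be the intersection of the spaces W_E for its other components. Then P_a∩Q_a = 0.

Let J_0 be the set of indices outside the retained blocks, and put

ℛ = {(r_a) ∈ ⊕W_a : Σr_a ∈ span(ξ_k : k ∈ J_0)}.

Since MV(A) > 0, we have dim ℛ = s. The exterior product in Step 3 is nonzero exactly when the τ_a restrict to a basis of ℛ\*.

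Generic elements of the P_a^⊥ thus give a basis of ℛ\*. So do generic elements of the Q_a^⊥. Every mixed choice is dependent. Hence the transition matrix is nonsingular, and all its nonempty proper principal minors vanish.

In the directed graph of its nonzero entries, a shortest cycle has no chord and gives a nonzero principal minor. So the whole graph is one cycle of length s. The generic elements were chosen independently. Thus, after cyclic renumbering, Q_a^⊥ and P_{a+1}^⊥ have the same one-dimensional image in ℛ\*.

Take a nonzero r ∈ ℛ annihilated by all of these s lines except this one. For b ≠ a, a+1, we have r_b ∈ P_b∩Q_b = 0. Also 0 ≠ r_a ∈ P_a and 0 ≠ r_{a+1} ∈ Q_{a+1}. In particular, all P_a and Q_a are nonzero, and hence critical.

The relation r and (F1) give K_a ⊂ J_0 such that X_a = P_a+Q_{a+1}+V(K_a) satisfies

dim X_a ≤ dim P_a + dim Q_{a+1} + |K_a| − 1.

Choose i ∈ I_s, put t = s−1, and work from now on with A_{−i}. The W_a with a ≤ t remain critical. For a < t, the last inequality shows that X_a is critical, with index set exactly I(P_a)∪I(Q_{a+1})∪K_a.

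### Step 5. A long stretch of isomorphisms

Consecutive terms of W_1, X_1, W_2, …, W_t intersect nontrivially. So all sums

Z_{a,b} = W_a + X_a + ⋯ + X_{b−1} + W_b

are critical. For 1 < a < t, so are Z_a^− = Z_{1,a−1}+X_{a−1} and Z_a^+ = X_a+Z_{a+1,t}. Comparing index sets gives Z_a^−∩W_a = Q_a and Z_a^+∩W_a = P_a.

Moreover, Z_a^−∩Z_a^+ = 0. Otherwise (Z_a^−+Z_a^+)∩W_a would be critical with index set I(P_a)∪I(Q_a). Its dimension would be dim P_a + dim Q_a − 1, although it contains P_a⊕Q_a.

Consequently Z_{1,a}∩Z_{a,t} = W_a, and W_a∩W_b = 0 whenever |a−b| ≥ 2.

The sequences [V:Z_{1,a}] and [V:Z_{a,t}] are monotone in a and at most m². So both are constant on an interval p ≤ a ≤ q with many elements, where 1 < p < q < t. Put Z = Z_{p,q}.

For p < a < q, formula (3) gives four divisibilities:

- [W_a:Q_a] divides [Z_{1,a}:Z_a^−] = 1;
- [W_a:P_a] divides [Z_{a,t}:Z_a^+] = 1;
- [Z_{a,q}:W_a] divides [Z_{1,q}:Z_{1,a}] = 1;
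- [Z:W_q] divides [Z_{p,t}:Z_{q,t}] = 1.

Since W_q ⊂ Z_{a,q} ⊂ Z, we conclude that

[Z:P_a] = [Z:Q_a] = 1.  (5)

### Step 6. Many squares

For p < a < q, the space P_a contains a lattice vector v with deg_Z v = 1. To see this, project the polytopes indexed by I_a∖I(Q_a) to W_a/Q_a. Their mixed volume is 1 by (5).

Apply (F6) in the image of P_a, and take an edge of the resulting polytope. It has degree 1 for the curve tuple of P_a, computed in the possibly finer lattice of the quotient. Multiplying its vector by the lattice index gives a vector of degree 1 in the original lattice. Then (5) gives deg_Z v = 1. Similarly, Q_a contains a lattice vector v′ with deg_Z v′ = 1.

The space Z has boundedly many cone variables, by Lemma 8(c). Two closed polytopes having the same variable as a monomial are translates, so they cannot belong to different blocks. Discard the boundedly many W_a that contain a polytope with a variable of Z as a monomial.

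For a remaining a, put Θ = [0,v]+[0,v′]. Let Y ⊂ W_a be the smallest critical subspace containing Θ. Then [Z:Y] = 1, since deg_Z v = 1. By minimality, Θ and the polytopes of Y form an irreducible tuple. Its mixed volume is 2.

Replacing any A_k in this tuple by a second copy of Θ gives a positive even mixed volume. By (F4), deg_Y A_k ≤ 2. Since Y has no cone variable, equality holds and all weights are 1. Equality in (F4) shows that all weight functions of this tuple coincide. Its genus is 0, because deg_Y v = 1.

Proposition 5 applies. Hence W_a contains a polytope whose monomials in the variables of Z are {y_0,y_1}·{z_0,z_1}, with four distinct variables of weight 1. Choose one such square in each remaining block.

### Step 7. One square is a link

Classes of weight-one variables of Z have bounded size. Indeed, a class with at least three variables forms a simplex Θ of degree 1 and dimension at least 2. Let Y be the smallest critical subspace containing a translate of Θ. Together with the polytopes of Y, it forms an irreducible tuple of mixed volume 1.

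By [EG1] and closedness, each polytope of Y is a simplex of degree 1 containing a translate of Θ. So all variables in the class are cone variables, and there are boundedly many of those.

A chosen square involving a variable y has a side y/y′, with y′ in the class of y. By Step 5, each such vector lies in at most two of the W_a. Thus each variable occurs in boundedly many chosen squares.

By Lemma 8(b), only boundedly many variables of Z are unstable. Some chosen square therefore has four stable variables. It is a link of A_{−i}, a contradiction. This proves the first assertion of Theorem 1.

Finally, for n ≤ N(m), formulas (1) and (2) bound the number of variables and the weights of all monomials. A spanning tuple is determined by its sets of monomials, so there are finitely many such tuples. Take them as the list, for all mixed volumes up to m. Induction on n and Lemma 2 give the second assertion. ∎
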